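\documentclass[11pt, oneside]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newcommand{\Ga}{\mathbf{G}_{\rm a}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Xbar}{\overline{X}}
\DeclareMathOperator{\imp}{Imp}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\R}{R}
\DeclareMathOperator{\res}{res}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{RIGIDITY FOR PRODUCTS OF VARIETIES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

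\begin{abstract}
Rosengarten's rigidity theorem concerns morphisms into wound unipotent groups from products of curves with smooth compactifications. We extend it to varieties of any dimension under a weaker condition on the boundary, and we show that this condition is also necessary when the compactifications are smooth with ${\rm H}^1(\calO)=0$. We then prove a rigidity theorem for arbitrary varieties, with no smoothness hypothesis, and give examples attaining its bound. As applications, we count the morphisms in the first non-rigid case and bound the nilpotency class of wound groups.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a field of characteristic $p>0$, and let $(X_1,x_1),\dots,(X_n,x_n)$ be pointed $K$-varieties with product $X$. Call a morphism from $X$ to a group scheme {\em normalized} if it becomes trivial whenever one coordinate is set equal to its base point. Call the product {\em rigid} if every normalized morphism from $X$ to a wound unipotent group is trivial. Iterated commutators are normalized, so rigidity has consequences for the structure of algebraic groups. Rosengarten proved the following theorem and used it to show that unirationality of groups descends through separable extensions.

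\begin{theorem}[{\cite[Th.\,1.2]{rigidity}}]
\label{old}
Suppose that each $X_i$ is open in a smooth proper curve, and let $L$ be a compositum of the residue fields of all boundary points of all the $X_i$. If $[L:KL^p]=p^r$ and $n>r$, then $X$ is rigid.
\end{theorem}

His statement allows solvable targets not containing $\Ga$. For $n\ge2$ this makes no difference to rigidity (Lemma \ref{solvable}), so our rigidity theorems hold for such targets too. We address three questions: what happens in higher dimension, what the exact condition for rigidity is, and what survives without smoothness.

The main result requires two definitions. For a finitely generated field extension $E/K$, put
\[
\imp(E/K):=\dim_E\Omega^1_{E/K}-{\rm trdeg}(E/K).
\]
For finite extensions this is $\log_p[E:KE^p]$, the degree of imperfection of \cite{rigidity}. Next, let $\Xbar_i$ be a compactification of $X_i$, and let $D_i$ be the union of the codimension one components of $\Xbar_i\setminus X_i$. A {\em corner} is a generic point $\xi$ of $D_1\times\dots\times D_n$. It is {\em essential} if $\imp(\kappa(\xi)/K)\ge n$. (For geometrically normal $\Xbar_i$ this forces equality.)

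\begin{theorem}[Rigidity Criterion]
\label{criterion}
Let the $\Xbar_i$ be geometrically normal proper varieties of arbitrary dimensions.
\begin{itemize}
\item[(i)] If there is no essential corner, then $X$ is rigid.
\item[(ii)] If each $\Xbar_i$ is smooth with ${\rm H}^1(\Xbar_i,\calO)=0$, then $X$ is rigid if and only if there is no essential corner.
\end{itemize}
\end{theorem}

For curves, $\kappa(\xi)$ is a compositum of just one residue field from each $D_i$. It therefore has degree of imperfection at most $r$, and (i) contains Theorem \ref{old}. Part (ii) decides rigidity for all products of open subschemes of projective spaces.

The proof also counts morphisms. For a $p$-independent tuple $t=(t_1,\dots,t_N)$ in $K$, let
\[
\mathscr V_t:=\Big\{y_0=\sum_a t^ay_a^p\Big\}\subset\Ga^{p^N},
\]
where $a$ runs over $\{0,\dots,p-1\}^N$ and $t^a:=\prod_j t_j^{a_j}$.

\begin{corollary}
\label{count}
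Let $K$ be separably closed with $p$-basis $t=(t_1,\dots,t_r)$, let the $\Xbar_i$ be geometrically normal, and let $e$ be the number of essential corners.
\begin{itemize}
\item[(i)] If $n>r$, then $X$ is rigid.
\item[(ii)] If $n=r$, there are at most $p^{he}$ normalized morphisms from $X$ to a wound unipotent group $U$, where $h$ depends only on $U$.
\item[(iii)] If $n=r$ and each $\Xbar_i$ is smooth with ${\rm H}^1(\Xbar_i,\calO)=0$, there are exactly $p^e$ normalized morphisms $X\to\mathscr V_t$.
\end{itemize}
\end{corollary}

For unirational $X_i$, part (i) is \cite[Th.\,1.3]{rigidity}, and finiteness for $n=r$ is \cite[Prop.\,5.5]{extensions}. The latter rests on a bound for rational curves in terms of the degrees of the boundary divisors, whereas (ii) involves only their number of components. Remark \ref{dominant} recovers both results.

Without geometric normality, no condition on the residue fields of the boundary of the above kind can work. We will exhibit non-rigid products of arbitrarily many regular curves whose boundary points are all rational over one extension of degree $p$. A further invariant is needed.

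Assume that $K$ is separably closed, which does not affect rigidity (Lemma \ref{fields}), and let $Y$ be a variety with any compactification $\overline Y$. The {\em degree} of $\psi\in\calO(Y)\otimes_K\Kbar$ is its largest pole order along a prime divisor of the normalization of $\overline Y_{\Kbar}$, constants having degree $0$. The {\em distortion} of $Y$ is the least real $m\ge1$ such that every $\psi$ is a $\Kbar$-linear combination of elements of $\calO(Y)$ of degree at most $m\deg\psi$. The distortion is finite, and the filtration by degree is defined over a finite extension $L/K$ (Lemma \ref{finite}).

Let $\ell(L/K)$ be the largest $\ell$ such that the $\ell$th power of the ideal $\ker(L\otimes_KL\to L)$ is nonzero. If $L$ is generated by $r$ elements and $L^q\subset K$ for a power $q$ of $p$, then $\ell(L/K)\le r(q-1)$.

\begin{theorem}
\label{general}
Let $K$ be separably closed, and let the $X_i$ be arbitrary varieties. Suppose that their degree filtrations are defined over a finite extension $L/K$, and that $X_i$ has distortion at most $m_i$, where $m_i>1$. If
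\[
\sum_{i=1}^n\frac1{\log_pm_i}>\ell(L/K),
\]
then $X$ is rigid. In particular, if all $m_i$ equal $m$, then $X$ is rigid for $n>\ell(L/K)\log_pm$.
\end{theorem}

The last bound is optimal whenever $L^p\subset K\ne L$ and $m$ is a power of $p$ (Proposition \ref{sharp}). The theorem shows that every variety has a rigid power, so the following generalization of \cite[Th.\,1.5]{rigidity} applies to every variety, with $n$ supplied by Theorem \ref{criterion} or \ref{general}.

\begin{corollary}
If $Y^n$ is rigid, then every wound unipotent group $U$ generated by pointed morphisms $Y\to U$ has nilpotency class less than $n$.
\end{corollary}

\begin{proof}
For pointed morphisms $f_i\colon Y\to U$, the commutator $[f_1(y_1),[f_2(y_2),\dots,f_n(y_n)]\dots]$ is normalized, hence trivial. A group in which all $n$-fold commutators of generators vanish has class less than $n$, as one sees by induction after dividing by the center. Apply this to the dense subgroup of $U(\Kbar)$ generated by the images of $Y(\Kbar)$.
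\end{proof}

The idea of reducing to the target $\mathscr V_t$ is Rosengarten's \cite[\S3]{rigidity}. That $\mathscr V_t$ parametrizes logarithmic differential forms is explained by Overkamp and Suzuki \cite[\S8]{os} and by Overkamp \cite[\S2]{overkamp}, who build on work of Kato and use the behavior of such forms along divisors to study N\'eron models. We prove Theorem \ref{criterion}(i) by taking $n$ successive residues of such a form. This replaces the moduli computation and the geometric class field theory of \cite{rigidity}.

Two problems remain open here. When ${\rm H}^1(\Xbar_i,\calO)\ne0$, the residue fields of the corners do not determine rigidity (Remark \ref{genus}), and we give no exact criterion. Also, for $L=K(t_1^{1/q},\dots,t_r^{1/q})$ with $q>p$, our examples fall short of the bound in Theorem \ref{general} by the factor $\log_pq$.

The plan is as follows. In \S\ref{logsec} we translate rigidity into a statement about functions and forms. The two halves of Theorem \ref{criterion} occupy \S\ref{ressec} and \S\ref{conversesec}, and \S\ref{countsec} deduces Corollary \ref{count}. Theorem \ref{general} is proved in \S\ref{generalsec}, which depends only on \S\ref{logsec}.

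\subsection{Notation and Conventions}

A variety is a geometrically integral separated scheme of finite type over a field, and base points are rational. A smooth connected unipotent group is {\em wound} if every morphism to it from $\A^1$ is constant. This is equivalent to containing no $\Ga$, and it is preserved by separable field extension \cite[Prop.\,B.3.2]{cgp}. A pointed morphism from a variety to a finite type group scheme generates a smooth connected subgroup, whose formation commutes with field extension.

We write $I_i\subset\calO(X_i)$ for the ideal of $x_i$. The normalized functions on $X$ then form the space $I:=I_1\otimes_K\dots\otimes_KI_n$. Differentials with no indicated base are taken over $\F_p$, and $\dlog t:=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_N}{t_N}$.

\section{Wound groups and logarithmic forms}
\label{logsec}

In this section we show that a failure of rigidity is always witnessed by a morphism to some $\mathscr V_t$. We start with changes of target and of ground field.

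\begin{lemma}
\label{solvable}
Let $n\ge2$, and let $G$ be a solvable finite type $K$-group scheme not containing $\Ga$. Every normalized $f\colon X\to G$ factors through a wound unipotent subgroup.
\end{lemma}

\begin{proof}
We may assume that $f$ generates $G$, and must show that $G_{\Kbar}$ is unipotent. If it is not, then by Chevalley's theorem and solvability it has a nontrivial quotient which is an abelian variety or a torus. A morphism $g$ from a product of two varieties to such a group satisfies $g(y,z)g(y',z')=g(y,z')g(y',z)$, by \cite[Ch.\,II, \S1]{lang} and \cite{rosenlicht}. Taking base points for $y'$ and $z'$, we see that the image of $f$ in this quotient is trivial, a contradiction.
\end{proof}

\begin{lemma}
\label{fields}
If $K'/K$ is separable and $X_{K'}$ is rigid, then $X$ is rigid. If $K'/K$ is algebraic and $X$ is rigid, then $X_{K'}$ is rigid.
\end{lemma}

\begin{proof}
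The first assertion holds because wound groups stay wound over $K'$. For the second, a nontrivial normalized morphism $X_{K'}\to U$ to a wound group descends to a finite subextension, so we may assume that $K'/K$ is finite. The adjoint morphism $X\to\R_{K'/K}(U)$ is normalized and nontrivial. Its target is unipotent and, by adjunction, receives no nonconstant morphism from $\A^1$. The subgroup which it generates is therefore wound.
\end{proof}

Over fields of finite degree of imperfection, a form of the next proposition follows from Rosengarten's theory of permawound groups \cite[Prop.\,3.3]{rigidity}. We give a direct proof that works over any field.

\begin{proposition}
\label{character}
Let $U\ne1$ be a wound unipotent $K$-group. Over some separably closed separable extension of $K$, there are a $p$-independent tuple $t$ and a homomorphism $(f_a)_a\colon U\to\mathscr V_t$ with $f_0\ne0$.
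\end{proposition}

\begin{proof}
We may assume that $K$ is separably closed and, after passing to a quotient, that $U$ is commutative and $p$-torsion \cite[Cor.\,B.3.3]{cgp}. By \cite[Prop.\,B.1.13, Lem.\,B.1.7]{cgp}, $U$ is then the zero scheme in $\Ga^d$ of a polynomial
\[
P=\sum_{j=1}^d\sum_{m=0}^{m_j}c_{jm}T_j^{p^m}
\]
whose principal part $\sum_jc_jT_j^{p^{m_j}}$, with $c_j:=c_{jm_j}$, has no nontrivial zero in $K^d$. Since $d\ge2$, every $m_j$ is positive.

Let $M:=\max_j m_j$, and choose $p$-independent $t_1,\dots,t_{N-1}\in K$ such that all $c_{jm}$ lie in $K^{p^M}(t_1,\dots,t_{N-1})$. Now replace $K$ by the separable closure of $K(t_N)$, where $t_N$ is an indeterminate. The principal part acquires no nontrivial zero, since such a zero would spread out over a smooth algebra and specialize to the original field.

Put $K_m:=K^{p^m}(t)$, and make it a finite-dimensional $K$-vector space by $y\cdot z:=y^{p^m}z$. Define $S\colon K_1\to K$ by $S(\sum_at^az_a^p):=z_0$. Then $S(y^pz)=yS(z)$, and $S$ restricts to linear surjections $K_m\to K_{m-1}$. Consider the additive map
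\[
\Psi\colon K_M\longrightarrow\bigoplus_jK_{M-m_j},\qquad\Psi_j(\lambda):=\sum_{m=0}^{m_j}S^m(c_{jm}\lambda).
\]
The $m$th term of $\Psi_j$ is $p^{m_j-m}$-linear. So $\Psi$ is a homomorphism of vector groups, with differential $\lambda\mapsto(S^{m_j}(c_j\lambda))_j$.

This differential kills $t_N$. We claim that it is surjective. Because $K_m$ is a field, its linear forms are the maps $z\mapsto S^m(yz)$ with $y\in K_m$. The linear form on the target given by $(y_j)_j$ pulls back to
\[
\lambda\longmapsto S^M\Big(\lambda\sum_jc_jy_j^{p^{m_j}}\Big),
\]
which vanishes only if all $y_j=0$. This proves the claim. Hence $\ker\Psi$ is smooth of positive dimension, and it has a $K$-point $\lambda\ne0$.

Write $\Phi((f_a)_a):=\sum_at^af_a^p-f_0$. For $c=\sum_at^az_a^p$, taking $f_a=z_aT^{p^{m-1}}$ gives the value $cT^{p^m}-S(c)T^{p^{m-1}}$. Applying this repeatedly to each term of $\lambda P$, we obtain
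\[
\lambda P=\lambda P-\sum_j\Psi_j(\lambda)T_j=\Phi((f_a)_a)
\]
for additive polynomials $f_a$ of degree less than $p^{m_j}$ in each $T_j$. These define a homomorphism $U\to\mathscr V_t$. If $f_0$ vanished on $U$, then by $p$-independence all $f_a$ would vanish on $U(K)$. They would be multiples of $P$, hence zero, contradicting $\lambda P\ne0$.
\end{proof}

\begin{corollary}
\label{witness}
If $X$ is not rigid, then over some separably closed separable extension of $K$ there are a $p$-independent tuple $t$ and normalized functions $\phi_a$ such that
\begin{equation}
\label{key}
\phi:=\phi_0\ne0,\qquad\phi=\sum_at^a\phi_a^p.
\end{equation}
\end{corollary}

\begin{proof}
Apply Proposition \ref{character} to the group generated by a nontrivial normalized morphism.
\end{proof}

For a field $F$ of characteristic $p$, let $\nu^N(F)\subset\Omega_F^N$ be the additive group generated by the forms $\dlog z_1\wedge\dots\wedge\dlog z_N$. Thus $\nu^0(F)=\F_p$, and we set $\nu^N(F)=0$ for $N<0$. The inverse Cartier operator
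\[
C^{-1}\colon\Omega^N_F\to\Omega^N_F/d\Omega_F^{N-1},\qquad y\dlog z_1\wedge\dots\wedge\dlog z_N\mapsto y^p\dlog z_1\wedge\dots\wedge\dlog z_N,
\]
is additive and injective. A theorem of Kato states that $\nu^N(F)=\ker(C^{-1}-1)$; see \cite[Th.\,2.1]{bk}. Since $t^ay^p\dlog t$ is exact for $a\ne0$, equation (\ref{key}) implies that
\begin{equation}
\label{log}
\phi\dlog t\in\nu^N(K(X)).
\end{equation}

\section{Rigidity via residues}
\label{ressec}

This section proves Theorem \ref{criterion}(i). The following lemma will let us remove one factor of $X$ at the cost of one member of $t$.

\begin{lemma}
\label{residue}
Let $R$ be a discrete valuation ring which is a local ring of a smooth $K$-scheme, with fraction field $F$, residue field $\kappa$, and uniformizer $\pi$. Let $t=(t_1,\dots,t_N)$ be $p$-independent in $K$, and let $\phi\in F\setminus R$ satisfy $\phi\dlog t\in\nu^N(F)$. Then $\pi\phi\in R$, and
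\begin{equation}
\label{dpi}
d\pi=\sum_jb_j\dlog t_j\quad\text{in }\Omega^1_R\otimes\kappa
\end{equation}
for some $b_j\in\kappa$, not all zero. If $b_k\ne0$ and $t'$ is obtained from $t$ by omitting $t_k$, then $b_k^{-1}\,\overline{\pi\phi}\,\dlog t'\in\nu^{N-1}(\kappa)$.
\end{lemma}

\begin{proof}
Since $\phi\notin\F_p$, we have $N\ge1$. By smoothness, $\Omega^1_R$ is free and the $\dlog t_j$ belong to a basis. Write $\phi\dlog t=\omega_1+\dlog\pi\wedge\omega_2$, where $\omega_1$ and $\omega_2$ are sums of wedge products of logarithmic differentials of units. Then
\[
\pi\phi\dlog t=\pi\omega_1+d\pi\wedge\omega_2\in\Omega_R^N,
\]
so $\pi\phi\in R$. Modulo $\pi$ we obtain $0\ne\overline{\pi\phi}\dlog t=d\pi\wedge\omega_2$. Hence $d\pi\ne0$ and $d\pi\wedge\dlog t=0$, which gives (\ref{dpi}).

Now $\dlog t=\pm b_k^{-1}d\pi\wedge\dlog t'$, so $\omega_2\mp b_k^{-1}\overline{\pi\phi}\dlog t'$ is killed by wedging with $d\pi$. It is therefore a multiple of $d\pi$, and vanishes in $\Omega_\kappa^{N-1}$. The image of $\omega_2$ lies in $\nu^{N-1}(\kappa)$, and the lemma follows.
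\end{proof}

Let $\Lambda_t(X)$ be the group of normalized functions $\phi$ satisfying (\ref{log}).

\begin{proposition}
\label{inject}
Let the $\Xbar_i$ be geometrically normal, and let $t=(t_1,\dots,t_N)$ be $p$-independent in $K$. There is an injective homomorphism
\[
\Lambda_t(X)\hookrightarrow\bigoplus_\xi\nu^{N-n}(\kappa(\xi)),
\]
where $\xi$ runs over the corners for which $dt_1,\dots,dt_N$ span a subspace of dimension $N-n$ in $\Omega^1_{\kappa(\xi)}$. All such corners are essential.
\end{proposition}

\begin{proof}
The last assertion follows from Cartier's equality \cite[Th.\,26.10]{matsumura}, which says that for finitely generated $E/K$,
\begin{equation}
\label{cartier}
\imp(E/K)=\dim_E\ker(\Omega^1_K\otimes_KE\to\Omega^1_E).
\end{equation}

We construct the injection by induction on $n$, over all ground fields at once. For $n=0$ we have $I=K$, and we take $\phi\mapsto\phi\dlog t$. Let $n>0$, and put $Y:=X_2\times\dots\times X_n$. For a generic point $\delta$ of $D_1$, let $R_0$ be the local ring of $\Xbar_1$ at $\delta$, with uniformizer $\pi$ and residue field $E$. Geometric normality ensures that $\Xbar_1$ is smooth at $\delta$. Let $R$ be the local ring of $\Xbar_1\times Y$ at the generic point of $\delta\times Y$. It is essentially smooth over $R_0$, with uniformizer $\pi$ and residue field $E(Y)$.

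Call $\delta$ {\em active} if (\ref{dpi}) holds for $R$ with some $b_k\ne0$, and in that case fix such a $k$. The map $\Omega^1_{R_0}\otimes E(Y)\to\Omega^1_R\otimes E(Y)$ is injective, so the relation already holds in $\Omega^1_{R_0}\otimes E$, with all $b_j\in E$. Since $\Omega_E^1$ is the quotient of this space by $E\,d\pi$, the tuple $t'$ is $p$-independent in $E$, and its differentials have the same span in $\Omega^1_E$ as those of $t$.

Let $\phi\in\Lambda_t(X)$. Write $\phi=\sum_l\alpha_l\otimes\beta_l$, where $\alpha_l\in I_1$ and $(\beta_l)$ is a $K$-basis of $I_2\otimes\dots\otimes I_n$. The $\beta_l$ are $E$-linearly independent in $E(Y)$, so the valuation of $\phi$ in $R$ is the minimum of the valuations of the $\alpha_l$ at $\delta$. By Lemma \ref{residue}, the $\alpha_l$ are regular at $\delta$ unless $\delta$ is active. If it is active, their poles are at most simple, and
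\[
\res_\delta\phi:=b_k^{-1}\sum_l\overline{\pi\alpha_l}\,\beta_l\in\Lambda_{t'}(Y_E).
\]
The maps $\res_\delta$ are additive. If they all kill $\phi$, then each $\alpha_l$ has no poles on the normal proper variety $\Xbar_1$. It is then constant, and zero because it vanishes at $x_1$.

Thus $\Lambda_t(X)$ embeds in the direct sum of the groups $\Lambda_{t'}(Y_E)$ over the active $\delta$. The corners of $Y_E$ are the corners of $X$ above $\delta$, so the inductive hypothesis finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{criterion}$(i)]
The existence of an essential corner is unaffected by a separable extension $K'/K$. Indeed, if $Z$ is the reduced closure of a corner $\xi$, then $Z_{K'}$ is reduced, and its generic points are the corners above $\xi$. Both the dimension and the generic rank of $\Omega^1_{Z/K}$ are preserved.

If $X$ is not rigid, we may therefore assume by Corollary \ref{witness} and (\ref{log}) that $\Lambda_t(X)\ne0$ for some $t$. Proposition \ref{inject} then yields an essential corner.
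\end{proof}

\section{Morphisms attached to an essential corner}
\label{conversesec}

We turn to Theorem \ref{criterion}(ii). The required morphism will be the wedge product of the logarithmic differentials of equations for the boundary. This product can vanish over $K$ itself, so the main work is to choose the right inseparable extension of $K$. The hypothesis on ${\rm H}^1$ enters only through the next lemma.

\begin{lemma}
\label{equation}
Let $K$ be separably closed, $Y$ a smooth proper $K$-variety with ${\rm H}^1(Y,\calO)=0$, and $Z\subset Y$ a prime divisor. There are linearly independent sections $s_0,\dots,s_d$ of a line bundle $\mathscr L$ on $Y$, and elements $\gamma_0=1,\gamma_1,\dots,\gamma_d\in\Kbar$, with the following property. For every extension field $E/K$, the divisor $(Z_E)_{\rm red}$ is cut out by $\sum_l\gamma_l^qs_l^q$, where $q\ge1$ is the least power of $p$ such that all $\gamma_l^q$ lie in $E$.
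\end{lemma}

\begin{proof}
The Picard scheme of $Y$ has zero tangent space, so it is \'etale and hence constant. As $Y(K)\ne\emptyset$, it follows that $\Pic(Y)=\Pic(Y_E)$ for all $E$. So $H:=(Z_{\Kbar})_{\rm red}$ is cut out by a section $\sum\gamma_ls_l$ of the stated shape.

Let $Z':=(Z_E)_{\rm red}$, and write $Z'_{\overline E}=q'H_{\overline E}$. The divisor of $\sum\gamma_l^qs_l^q$ is a multiple of $Z'$, so $q'$ divides $q$. Moreover $\calO(Z')\simeq\mathscr L_E^{q'}$, so some nonzero $\overline E$-multiple of $\sum\gamma_l^{q'}s_l^{q'}$ is defined over $E$. The $s_l^{q'}$ are linearly independent and $\gamma_0=1$. Hence all $\gamma_l^{q'}$ lie in $E$, and $q'=q$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{criterion}$(ii)]
Let $\xi$ be an essential corner, with residue field $\kappa$. By Lemma \ref{fields}, it suffices to show that $X$ is not rigid over some algebraic extension of $K$. We may thus assume that $K$ is separably closed. Then $\xi$ is the unique generic point of $Z_1\times\dots\times Z_n$ for some prime divisors $Z_i\subset D_i$. Since $\xi$ has codimension $n$ and is essential, the natural surjection
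\begin{equation}
\label{split}
\bigoplus_i\Omega^1_{\Xbar_i/K}\otimes\kappa\longrightarrow\Omega^1_{\kappa/K}
\end{equation}
is an isomorphism.

Suppose that $c\in\kappa$ is algebraic over $K$ and $dc=0$ in $\Omega^1_{\kappa/K}$. Replacing $K$ by $K(c)$ changes neither $\kappa$ nor $\Omega^1_{\kappa/K}$, so the corner stays essential. The algebraic closure of $K$ in $\kappa$ is finite over $K$. After finitely many such replacements, always giving the $Z_i$ their reduced structure, we may therefore assume that
\begin{equation}
\label{maximal}
\text{every $c\in\kappa$ algebraic over $K$ with $dc=0$ in $\Omega^1_{\kappa/K}$ lies in $K$.}
\end{equation}
Let $h_i=\sum_l\gamma_{il}^{q_i}s_{il}^{q_i}$ be the equation of $Z_i$ over $K$ given by Lemma \ref{equation}, and trivialize the line bundle near the generic point of $Z_i$. By (\ref{split}), the relative differential of $h_i$ vanishes at that point. So $Z_i$ is not geometrically reduced, and $p\mid q_i$.

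We claim that $Z_1\times\dots\times Z_j$ is generically reduced for each $j$. This is clear for $j=1$. Assume it for $j-1$, and let $E\subset\kappa$ be the function field of $Z_1\times\dots\times Z_{j-1}$. Suppose that $(Z_j)_E$ is not reduced. By Lemma \ref{equation}, the elements $c_l:=\gamma_{jl}^{q_j/p}$ then lie in $E$. Let $y_l\in K(Z_j)\subset\kappa$ be the value of $s_{jl}^{q_j/p}$. We have $\sum c_ly_l=0$, and therefore
\[
\sum_{l\ge1}y_l\,dc_l+\sum_{l\ge0}c_l\,dy_l=0\quad\text{in }\Omega^1_{\kappa/K}.
\]
In the decomposition (\ref{split}), the $dy_l$ lie in the $j$th summand, while the $dc_l$ lie in $\bigoplus_{i<j}\Omega^1_{\Xbar_i/K}\otimes E$. So the first sum vanishes.

The $y_l$ with $l\ge1$ are linearly independent over $E$. Indeed, a relation with coefficients $b_l$ gives a section $\sum_{l\ge1}b_l^{p/q_j}s_{jl}$ over $\overline E$ which vanishes on the divisor of $\sum_{l\ge0}\gamma_{jl}s_{jl}$. It is then a constant multiple of the latter section, and the coefficient of $s_{j0}$ shows that it is zero. It follows that all $dc_l=0$. By (\ref{maximal}), all $c_l$ lie in $K$, contrary to the minimality of $q_j$. This proves the claim.

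Consequently $h_1,\dots,h_n$ form a regular system of parameters at $\xi$. Because $\kappa$ is separable over $\F_p$, their absolute differentials are linearly independent at $\xi$ \cite[Th.\,25.2]{matsumura}. Since $p\mid q_i$, we have $dh_i=\sum_ls_{il}^{q_i}\,d(\gamma_{il}^{q_i})$, and so
\begin{equation}
\label{nonzero}
0\ne(dh_1\wedge\dots\wedge dh_n)(\xi)\in\Omega_K^n\otimes_K\kappa.
\end{equation}

We now construct the morphism. Put $\omega_i:=dh_i/h_i\in\Omega_K^1\otimes_K\calO(X_i)$. Its value at $z\in X_i(K)$ is $\dlog(h_i(z))$, computed in any trivialization at $z$. Expanding the numerator of $h_i^{p-1}dh_i/h_i^p$, we may write
\[
\omega_i=\sum_k\psi_{ik}^p\theta_{ik},\qquad\psi_{ik}\in\calO(X_i),\quad\theta_{ik}\in\Omega^1_K.
\]
Let $K$ act on $\Omega^n_K$ and on $\Omega^n_K/d\Omega_K^{n-1}$ by $y\cdot v:=y^pv$. Let $V\subset\Omega_K^n$ be the span, for this action, of the finitely many forms $\theta_{1k_1}\wedge\dots\wedge\theta_{nk_n}$, regarded as a vector group. The expression for $\omega_i$ shows that
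\[
f(z_1,\dots,z_n):=\bigwedge_{i=1}^n\big(\omega_i(z_i)-\omega_i(x_i)\big)
\]
defines a normalized morphism $f\colon X\to V$. It is nonzero, because $X(K)$ is dense and $h_1\cdots h_n\bigwedge_i(\omega_i-\omega_i(x_i))$ has the value (\ref{nonzero}) at $\xi$.

The projection $V\to\Omega^n_K/d\Omega_K^{n-1}$ is linear, and $C^{-1}$ is $p$-linear. Their equalizer is thus a closed subgroup scheme $W\subset V$. Since $f(X(K))\subset\nu^n(K)$, the morphism $f$ factors through $W$. Finally, if $\sum_{k\le d}T^k\cdot v_k$ is a morphism $\A^1\to W$ and $d>0$, then the coefficient of $T^{pd}$ gives $C^{-1}(v_d)=0$, so $v_d=0$. Hence $f$ generates a wound group, and $X$ is not rigid.
\end{proof}

\begin{remark}
\label{genus}
The hypothesis on ${\rm H}^1$ cannot be omitted. Let $K$ be separably closed, and remove one point of degree $p$ from a smooth proper curve of positive genus. For $n=1$ this point is an essential corner. A function $\phi$ as in (\ref{key}) has at most a simple pole there, by Lemma \ref{residue}. Over an algebraic closure, $\phi$ is then the $p$th power of a function with at most one simple pole. Such a function is constant, so the curve is rigid.

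Nevertheless, for smooth curves of any genus, Theorem \ref{criterion}(i) is the best possible statement in terms of residue fields. Suppose that points $d_i\in\Xbar_i$ form an essential corner. A general pencil of large degree gives a map $\pi_i\colon\Xbar_i\to\P^1$ which is \'etale over $\pi_i(d_i)$. Every point of this fiber has residue field $K(d_i)$. The complements of these fibers dominate the curves $\P^1\setminus\{\pi_i(d_i)\}$, so their product is not rigid, by Theorem \ref{criterion}(ii).
\end{remark}

\section{Fields of finite degree of imperfection}
\label{countsec}

In this section we count normalized morphisms. We use the following result of Rosengarten \cite[Prop.\,3.3]{rigidity}. Let $K$ be separably closed with finite $p$-basis $t$. If a class of $K$-group schemes is stable under closed subgroups and extensions, and contains $\mathscr V_t$ and $\R_{K^{1/p}/K}(\alpha_p)$, then it contains all wound unipotent groups. Note that $\R_{K^{1/p}/K}(\alpha_p)$ receives no nonzero morphism from a variety.

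\begin{proof}[Proof of Corollary $\ref{count}$]
By (\ref{cartier}), every corner satisfies $\imp(\kappa(\xi)/K)\le r$. So (i) follows from Theorem \ref{criterion}(i).

Let $n=r$. A morphism $X\to\mathscr V_t$ is determined by its coordinate $\phi_0$, since $t$ remains $p$-independent in $K(X)$. By Proposition \ref{inject}, the normalized ones form a subgroup of $\F_p^e$. Consider the class of groups that satisfy the bound in (ii), with some $h$, for all $X$. It contains $\mathscr V_t$ and $\R_{K^{1/p}/K}(\alpha_p)$, and it is stable under subgroups and extensions. This proves (ii).

For (iii), let $\xi$ be an essential corner, lying over prime divisors $Z_i$. The product $X_\xi:=\prod_i(\Xbar_i\setminus Z_i)\supset X$ is not rigid, by Theorem \ref{criterion}(ii). Apply Rosengarten's result to the class of groups receiving no nontrivial normalized morphism from $X_\xi$. It shows that there is a nonzero normalized $f_\xi\colon X_\xi\to\mathscr V_t$. As $Z$ runs over the components of $D_i$, the subspaces $I_i\cap\calO(\Xbar_i\setminus Z)$ form a direct sum in $I_i$, because their nonzero elements have poles on different divisors. Their tensor products then form a direct sum in $I$. So the $f_\xi$ are linearly independent over $\F_p$, and the bound $p^e$ is attained.
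\end{proof}

\begin{remark}
\label{dominant}
Let $Y_i\to X_i$ be dominant morphisms of pointed varieties, not necessarily preserving base points. Pull back a normalized morphism $X\to\mathscr V_t$, and normalize the result by taking the alternating sum over all substitutions of base points. This operation is injective, since on coordinates it is the tensor product of the injections $\calO(X_i)/K\to\calO(Y_i)/K$. Hence parts (i) and (ii) of Corollary \ref{count} hold whenever the $Y_i$ have geometrically normal compactifications, with $e$ computed for the $Y_i$. This covers all unirational $X_i$.
\end{remark}

\section{Rigidity without smoothness}
\label{generalsec}

Throughout this section, $K$ is separably closed. We first check that the invariants in Theorem \ref{general} are finite.

\begin{lemma}
\label{finite}
For a variety $Y$ with compactification $\overline Y$, the degree filtration is defined over a finite extension of $K$, and the distortion is finite.
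\end{lemma}

\begin{proof}
The normalization of $\overline Y_{\Kbar}$ has finitely many prime divisors over the boundary, and only these can be poles. The normalization and these divisors descend to a finite extension, which gives the first assertion.

Let $v$ be the valuation of one of these divisors, $R$ its valuation ring in $K(Y)$, and $\pi$ a uniformizer of $R$. Put $b:=v(\pi)$. Since $\Kbar/K$ is purely inseparable, the valuation ring of $v$ in $\Kbar(Y)$ is the normalization of $R\otimes\Kbar$, and it is finite over that ring. So there is an integer $c\ge0$ such that $R\otimes\Kbar$ contains all functions of valuation at least $c$.

If $\deg\psi=d\ge1$ and $j:=\lceil(d+c)/b\rceil$, then $\pi^j\psi\in R\otimes\Kbar$. The coordinates of $\psi$ in a $K$-basis of $\Kbar$ therefore have poles along $v$ of order at most
\[
jb\le d+b+c-1\le(b+c)d.
\]
Thus the distortion is at most $\max_v(b+c)$.
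\end{proof}

The proof of Theorem \ref{general} compares two operations. Frobenius raises the degree in all $n$ factors, whereas a $K$-linear operation on coefficients can raise it in at most $\ell(L/K)$ factors at a time. The use of a nilpotent ideal for the second point is modeled on Olson's argument for zero-sum sequences in $p$-groups \cite{olson}.

\begin{proof}[Proof of Theorem $\ref{general}$]
Suppose that $X$ is not rigid. Passing to a separably closed separable extension $K'/K$ replaces $L$ by the field $L\otimes_KK'$ and the degree filtrations by their scalar extensions. This preserves $\ell:=\ell(L/K)$ and does not increase distortion. By Corollary \ref{witness}, we may therefore assume that (\ref{key}) holds over $K$.

Put $g:=\sum_at^{a/p}\phi_a\in I\otimes\Kbar$. Choose a $K$-linear map $\theta\colon\Kbar\to K$ with $\theta(1)=1$ and $\theta(t^{a/p})=0$ for $a\ne0$, and let it act on coefficients. Then
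\begin{equation}
\label{frob}
g^p=\phi=\theta(g)\ne0.
\end{equation}

A nonzero $\psi_i\in I_i\otimes\Kbar$ is nonconstant, so it has degree at least $1$. Give the pure tensor $\psi_1\otimes\dots\otimes\psi_n$ the weight $\sum_i\log_{m_i}\deg\psi_i$. For nonzero $g'\in I\otimes\Kbar$, let $w(g')$ be the least $w$ such that $g'$ is a sum of pure tensors of weight at most $w$.

Call a family in $I_i\otimes\Kbar$ {\em adapted} if its leading terms are linearly independent in the associated graded space of the degree filtration. Expanding pure tensors shows that, for any adapted bases, $w(g')$ is the largest weight of a product of basis vectors occurring in $g'$. Choose adapted bases $(e_{ik})_k$ with $e_{ik}\in I_i\otimes L$. The identity
\[
\deg\sum_kc_ke_{ik}^p=p\deg\sum_kc_k^{1/p}e_{ik}
\]
shows that $(e_{ik}^p)_k$ is again adapted, so it extends to an adapted basis. Hence
\begin{equation}
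\label{up}
w(g^p)=w(g)+\sum_i\frac1{\log_pm_i}.
\end{equation}

We claim that $w(\theta(g))\le w(g)+\ell$. It is enough to treat one term $c\,e_1\otimes\dots\otimes e_n$ of $g$, where $c\in\Kbar$ and the $e_i$ are basis vectors. View $B:=L\otimes_KL$ as an $L$-algebra through the left factor, and let $(\epsilon_k)$ be an $L$-basis of $\ker(B\to L)$. The $K$-algebra homomorphism $\sigma\colon L\to B$, $b\mapsto1\otimes b$, has the form
\[
\sigma(b)=b+\sum_k\theta_k(b)\epsilon_k
\]
for $K$-linear maps $\theta_k\colon L\to L$. The $L$-linear map $\rho\colon B\to L$, $b'\otimes b\mapsto b'\theta(cb)$, satisfies $\rho(\sigma(b))=\theta(cb)$. Letting all these maps act on coefficients, we find that
\[
\theta(c\,e_1\otimes\dots\otimes e_n)=\rho\Big(\bigotimes_{i=1}^n\Big(e_i+\sum_k\theta_k(e_i)\epsilon_k\Big)\Big).
\]
Any product of more than $\ell$ of the $\epsilon_k$ vanishes. So the right side is a linear combination of pure tensors in which at most $\ell$ of the $e_i$ have been replaced by some $\theta_k(e_i)$. By the definition of distortion, $\deg\theta_k(e_i)\le m_i\deg e_i$, so each replacement adds at most $1$ to the weight. This proves the claim.

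Together with (\ref{frob}) and (\ref{up}), the claim gives $\sum_i1/\log_pm_i\le\ell$, contrary to hypothesis.
\end{proof}

We finish with the examples. The curves below are among Russell's forms of $\Ga$ \cite{russell}, and the cyclic sum in the proof is modeled on the bi-additive map in Gabber's non-commutative wound group \cite[Ex.\,B.2.9]{cgp}.

\begin{proposition}
\label{sharp}
Let $t_1,\dots,t_r\in K$ be $p$-independent, with $r\ge1$. Let $q>1$ be a power of $p$, let $k\ge1$, and put $m:=q^k$ and $L:=K(t_1^{1/q},\dots,t_r^{1/q})$. The curve
\[
U_j:=\{x=x^m+t_jy^q\}\subset\Ga^2,
\]
pointed by $0$, has distortion $m$, and its degree filtration is defined over $L$. The product of $k(q-1)$ copies of each $U_j$ is not rigid. This product has $rk(q-1)=\ell(L/K)\log_qm$ factors.
\end{proposition}

\begin{proof}
We have $\ell(L/K)=r(q-1)$, because $L\otimes_KL\simeq L[\epsilon_1,\dots,\epsilon_r]/(\epsilon_1^q,\dots,\epsilon_r^q)$. Put $u:=x^{m/q}+t_j^{1/q}y$. Then $x=u^q$ and $y=t_j^{-1/q}(u-u^m)$. So $\calO(U_j)\otimes L=L[u]$, and our degree is the degree in $u$. Both $x^{m/q}$ and $y$ have degree $m$, so expanding the powers of $u$ shows that the distortion is at most $m$. It equals $m$ because a $K$-subspace whose $\Kbar$-span contains $u$ must contain $y$.

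Index the factors by triples $(j,b,c)$ with $1\le j\le r$, $b\in\Z/k\Z$, and $1\le c\le q-1$. Write $[b]\in\{0,\dots,k-1\}$ for the representative of $b$. For $s\in\Z/k\Z$, put
\[
z_s:=\prod_{j,b,c}x_{jbc}^{\,q^{[b+s]}}.
\]
In the factors with $b+s=0$, substitute $x_{jbc}=x_{jbc}^m+t_jy_{jbc}^q$. The remaining factors are $q$th powers, so expanding gives
\[
z_s=z_{s-1}^q+\sum_{0\ne a\in\{0,\dots,q-1\}^r}t^az_{s,a}^q
\]
for multi-additive functions $z_{s,a}$. Summing over $s$, we see that $Y_0:=\sum_sz_s$ and $Y_a:=\sum_sz_{s,a}$ define a normalized morphism to the group
\[
\Big\{Y_0=\sum_{a\in\{0,\dots,q-1\}^r}t^aY_a^q\Big\}.
\]
It is nonzero, as the $z_s$ are distinct monomials in algebraically independent functions. The $t^a$ are linearly independent over $K^q$, so comparing leading coefficients shows that the target receives no nonconstant morphism from $\A^1$. The subgroup generated by our morphism is therefore wound.
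\end{proof}

Taking $q=p$ shows that the bound $n>\ell(L/K)\log_pm$ in Theorem \ref{general} cannot be relaxed to a weak inequality. Taking also $r=1$ and letting $k$ grow gives non-rigid products of arbitrarily many curves whose points at infinity are all rational over $K(t_1^{1/p})$. Thus, if ``smooth'' is weakened to ``regular'' in Theorem \ref{old}, no bound on $n$ depending only on $p$ and $r$ is possible.

\end{document}
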